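\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\rL}{\mathrm L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
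\newcommand{\ovt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[A direct proof of embedding universality]
{A direct proof of embedding universality for II$_1$ factors with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Drimbe and Ioana showed that a separable tracial von Neumann algebra always lies in a property (T) II$_1$ factor whose outer automorphism group and fundamental group are trivial, and also in a II$_1$ factor generated by a representation of any given acylindrically hyperbolic group. We prove both statements without Dehn filling and without the Popa--Vaes theorem on normalizers. The factors come from a product formula for a trace, and the group behind the rigid ones is an explicit triangle of finite groups.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Connes and Jones carried Kazhdan's property (T) over to II$_1$ factors in \cite{CJ85}. The property severely limits the symmetries of a factor $P$: both the outer automorphism group $\Out(P)$ and the fundamental group $\mathcal F(P)=\{t>0\mid P^t\cong P\}$ are countable. By contrast, it places no restriction on subalgebras other than separability. This was discovered by Chifan, Drimbe and Ioana, whose main theorem is the following.

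\begin{main}[\cite{CDI22}]\label{A}
Let $(M,\tau)$ be a separable tracial von Neumann algebra. Then $M$ is contained in a II$_1$ factor with property (T). More precisely:
\begin{enumerate}
\item Given an acylindrically hyperbolic group $H$, there are a II$_1$ factor $Q\supset M$ and a homomorphism $\pi:H\to\cU(Q)$ with $\pi(H)''=Q$. When $H$ has property (T), so does $Q$.
\item There is a II$_1$ factor $P\supset M$ with property (T) such that $\Out(P)=\{e\}$ and $\mathcal F(P)=\{1\}$.
\end{enumerate}
\end{main}

The purpose of this paper is to give a simpler proof of Theorem \ref{A}. We do not treat the other results of \cite{CDI22}.

The proof in \cite{CDI22}, which is the only one we know of, starts from two existence theorems for the wreath-like product groups of Chifan, Ioana, Osin and Sun \cite{CIOS21,CIOS23}. These rest on group theoretic Dehn filling \cite{DGO17} and on Sun's Cohen--Lyndon theorem \cite{Su20}. One of them must also supply a hyperbolic quotient without outer automorphisms. The groups are then put in a normal form from which cocycle crossed products are built. For part (2), the proof further invokes the theorem of Popa and Vaes on normalizers in crossed products by hyperbolic groups \cite{PV14}, a conjugacy criterion from \cite{IPP08}, and a cocycle superrigidity theorem from \cite{CIOS21}.

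We use none of these results. Apart from textbook material, we quote only the four general facts stated in Section \ref{prelim}: Popa's intertwining criterion, bi-exactness and weak amenability of hyperbolic groups, the projection axioms for the axes of a loxodromic element, and developability of non-positively curved triangles of groups. Part (1) needs only the third of these, and part (2) can be proved from the other three (see Remark \ref{independent}).

\subsection*{Comments on the proof of Theorem \ref{A}}
There are three ingredients.
\begin{enumerate}[label=(\alph*)]
\item Let $R$ be a normal subgroup of $G$, $\rho:R\to A$ a homomorphism and $\psi$ a trace on $A$. If the products involved are finite, then the function
\[
r\mapsto\prod_{tR\in G/R}\psi(\rho(t^{-1}rt)),
\]
extended by zero outside $R$, is a trace on $G$. Its GNS construction replaces all computations with cocycle actions.
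\item Suitable maps $\rho$ exist when $R$ is an appropriate free product. For acylindrically hyperbolic groups we obtain such an $R$ by ping-pong (Proposition \ref{pingpong}). Together with Proposition \ref{corner}, this proves part (1). For part (2) we use the triangle of groups with vertex groups $\SL_2(\mathbb Z/13)$, $\SL_2(\mathbb Z/13)$ and a group of order $13^5$, and we kill a central subgroup of the last one. Property (T), the kernel, and the automorphisms of the quotient can all be found by hand.
\item We first apply part (1) to enlarge $M$ to a property (T) factor, and only then build $P$. The core of $P$ is therefore generated by commuting property (T) subfactors. A norm estimate locates these, and no theorem on normalizers is needed.
\end{enumerate}

Many of the ideas are borrowed. The plan of spreading a representation over an infinite tensor product is due to \cite{CDI22}, and our $P$ is a wreath-like product factor in their sense. The use of free product kernels and the overall order of the rigidity argument come from \cite{CIOS21,CIOS23,CDI22}. The free product decomposition in Proposition \ref{pingpong} is known \cite{DGO17,Su20}, and such decompositions were derived from projection axioms in \cite{CMM21,BDD20}. Lemma \ref{kernel} orders cells in the spirit of \cite{AD23}. Hyperbolic triangles of finite groups with property (T) appear in \cite{LMW19,CCKW22}. The angle criterion we use for them is from \cite{DJ02,EJ10}, and nilpotent groups like our $W_d$ serve the same purpose in \cite{CCKW22,CK23}. The sources of the rigidity arguments are listed in Section \ref{rigidity}.

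\section{Preliminaries}\label{prelim}

\subsection{Traces on groups}\label{traces}
A {\it trace} on a group $G$ is a conjugation invariant positive definite function $\varphi$ with $\varphi(e)=1$. Up to isomorphism, there is a unique tracial von Neumann algebra $(M_\varphi,\tau)$ generated by a homomorphism $\pi_\varphi:G\to\cU(M_\varphi)$ with $\tau\circ\pi_\varphi=\varphi$. We recall the following from \cite{Th64}. The traces form a compact convex set, and $\varphi$ is an extreme point exactly when $M_\varphi$ is a factor. The cone spanned by the traces is a lattice, so it has the Riesz decomposition property. If $\psi$ is an extreme trace and $\varphi-c\psi$ is positive definite for some $c>0$, then $M_\psi$ is a direct summand of $M_\varphi$.

A II$_1$ factor generated by a representation of a property (T) group has property (T); see the proof of \cite[Theorem 2]{CJ85}.

\subsection{Intertwining}
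For a unital inclusion $N\subset P$ of tracial von Neumann algebras, $(\langle P,e_N\rangle,\Tr)$ denotes the basic construction with its canonical trace.

\begin{theorem}[{\cite[Section 2]{Po06a}}]\label{popa}
Let $P$ be a separable tracial von Neumann algebra, and let $Q\subset pPp$ and $N\subset P$ be unital von Neumann subalgebras. The following are equivalent, and are abbreviated by $Q\prec N$.
\begin{enumerate}
\item There are projections $q\in Q$, $f\in N$, a normal unital $*$-homomorphism $\eta:qQq\to fNf$ and a nonzero partial isometry $v\in qPf$ with $xv=v\eta(x)$ for all $x\in qQq$.
\item No sequence $u_n\in\cU(Q)$ satisfies $\|E_N(xu_ny)\|_2\to0$ for all $x,y\in P$.
\item $Q'\cap p\langle P,e_N\rangle p$ contains a nonzero projection of finite trace. Equivalently, the bimodule $p\rL^2(\langle P,e_N\rangle)p$ has a nonzero $Q$-central vector.
\end{enumerate}
\end{theorem}

\subsection{Hyperbolic and acylindrically hyperbolic groups}
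Hyperbolic groups are bi-exact (\cite{Oz04}, \cite[Sections 5.3 and 15.1]{BO08}) and weakly amenable \cite{Oz08}. Explicitly:

\begin{theorem}\label{ozawa}
Let $B$ be a hyperbolic group, with left regular representation $\lambda$.
\begin{enumerate}
\item There are unit vectors $\zeta_b\in\ell^2(B)$, $b\in B$, with $\lim_{b\to\infty}\|\zeta_{abc}-\lambda_a\zeta_b\|=0$ for all $a,c\in B$.
\item There are $\Lambda\geq1$ and finitely supported functions $f_k:B\to\mathbb C$, tending to $1$ pointwise, such that the multipliers $\lambda_b\mapsto f_k(b)\lambda_b$ of $\rL(B)$ have completely bounded norm at most $\Lambda$.
\end{enumerate}
\end{theorem}

A group is {\it acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space. Non-elementary hyperbolic groups are examples. We need only the following property of such groups.

\begin{theorem}[\cite{BBF15,BBFS19}]\label{projections}
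An acylindrically hyperbolic group $H$ has a proper subgroup $E$, with an infinite cyclic normal subgroup $\langle g\rangle$ of finite index, for which the following holds. Put $\cY=H/E$. There is an $H$-invariant family of pseudometrics $d_Y$ on $\cY\setminus\{Y\}$, $Y\in\cY$, such that:
\begin{enumerate}[label={\rm(\alph*)}]
\item If $d_Y(X,Z)>1$, then $d_Z(X,Y)=0$.
\item Call distinct $X,X'\in\cY$ {\rm adjacent} if $d_Y(X,X')\leq1$ for all $Y\notin\{X,X'\}$. The resulting graph is connected.
\item $\inf_{X\neq E}d_E(X,g^nX)\to\infty$ as $|n|\to\infty$.
\end{enumerate}
\end{theorem}

To match this with the references, let $E$ be the maximal virtually cyclic subgroup containing a loxodromic element, and let $g$ be a power of that element with $\langle g\rangle\lhd E$. Nearest point projections between the translates of an $E$-orbit satisfy the projection axioms \cite[Theorem H]{BBF15}. By \cite[Theorem 4.1]{BBFS19}, a bounded equivariant perturbation $d'_Y$ of the projection distances satisfies the strong axioms (SP1)--(SP5) of that paper with some constant $\theta>0$. Put $d_Y(X,Z)=(2\theta)^{-1}\sup_{V}|d'_Y(X,V)-d'_Y(Z,V)|$, so that $d'_Y-\theta\leq2\theta d_Y\leq d'_Y$. Then (a) follows from (SP3), (b) follows from \cite[Lemma 3.1]{BBFS19}, and (c) holds because $g$ has positive translation length.

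\subsection{Triangles of groups}\label{triangles}
Let $X_1,X_2,X_3$ be nontrivial finite groups. For $i<j$, let $V_{ij}$ be a finite group generated by copies of $X_i$ and $X_j$. Its {\it coset graph} has vertex set $V_{ij}/X_i\sqcup V_{ij}/X_j$, with an edge from $gX_i$ to $gX_j$ for each $g\in V_{ij}$. Let $\Gamma$ be the quotient of $X_1*X_2*X_3$ by the normal closure of the kernels of the three maps $X_i*X_j\to V_{ij}$.

\begin{theorem}[Gersten--Stallings; see {\cite[Chapter II.12]{BH99}}]\label{GS}
Suppose that the three coset graphs have girth at least $6$. Then each $V_{ij}$ embeds in $\Gamma$. The cosets $gV_{ij}$, the cosets $gX_i$ and the elements $g\in\Gamma$ are the vertices, edges and triangles {\rm(}``chambers''{\rm)} of a simplicial complex $K$, whose vertex links are the coset graphs. When the chambers are unit equilateral Euclidean triangles, $K$ is {\rm CAT(0)}.
\end{theorem}

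We will use some standard consequences \cite{BH99}. The action of $\Gamma$ preserves the types of simplices and is simply transitive on chambers. Every finite subgroup fixes a vertex. If a nontrivial subgroup fixes two vertices, then it fixes the geodesic between them, and this geodesic is an edge path. A flat plane in $K$, or a flat triangle bounded by edge paths, is a union of chambers by invariance of domain, and so is tiled in the usual way. In particular, if one coset graph has no $6$-cycle, then $K$ has no flat plane and $\Gamma$ is hyperbolic \cite[Theorem III.H.1.5]{BH99}.

\section{Finitely supported homomorphisms}

\begin{definition}
Let $R\lhd G$ and let $\rho:R\to A$ be a homomorphism. For $r\in R$, the conjugacy class of $\rho(t^{-1}rt)$ depends only on $tR\in G/R$. We call $\rho$ {\it finitely supported} if, for each $r\in R$, this class is trivial for all but finitely many cosets $tR$.
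\end{definition}

It suffices to check this condition for $r$ in a generating set of $R$.

\subsection{Acylindrically hyperbolic groups}

\begin{proposition}\label{pingpong}
Every acylindrically hyperbolic group $H$ has a normal subgroup $R$ admitting a finitely supported retraction onto a subgroup isomorphic to the free group $\mathbb F_2$.
\end{proposition}

\begin{proof}
We use the notation and properties (a)--(c) of Theorem \ref{projections}. Replacing $g$ by a power, assume that $d_E(X,g^nX)>10$ for all $X\neq E$ and $n\neq0$. For $Y=hE$ put $R_Y=h\langle g\rangle h^{-1}$. Fix $O\in\cY$. For $X\neq Y$, put $|X|_Y=d_Y(O,X)$ if $Y\neq O$, and $|X|_O=\infty$.

The group $R_Y$ acts freely on the metric space associated with $d_Y$. By (c), we can choose in each orbit one point minimizing $|\cdot|_Y$. Let $\Omega_Y$ be the set of those $X\in\cY\setminus\{Y\}$ which do not represent a chosen point. Then:
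\begin{enumerate}[label=(\roman*)]
\item each $R_Y$-orbit in $\cY\setminus\{Y\}$ is free and has exactly one element outside $\Omega_Y$, and this element minimizes $|\cdot|_Y$ on the orbit;
\item if $X\in\Omega_Y$, then $|X|_Y>5$, and $\Omega_Y$ contains every $Z$ with $d_Y(X,Z)=0$.
\end{enumerate}
Let $T=\cY\setminus\bigcup_Y\Omega_Y$, which contains $O$, and let $R=\langle R_Y\mid Y\in T\rangle$. We first note that for distinct $X,Y,Z$,
\begin{equation}\label{order}
|X|_Y,|X|_Z>2\ \Longrightarrow\ \text{one of $d_Y(Z,X)$, $d_Z(Y,X)$ exceeds $2$ and the other is $0$.}
\end{equation}
By (a), it is enough to see that one of them exceeds $2$. This is clear if $O\in\{Y,Z\}$, so assume otherwise. If $d_Y(O,Z)>1$, then $d_Z(O,Y)=0$, and so $d_Z(Y,X)>2$. If $d_Y(O,Z)\leq1$, we get successively $d_Y(Z,X)>1$, $d_Z(Y,X)=0$, $d_Z(O,Y)>2$, $d_Y(O,Z)=0$ and $d_Y(Z,X)>2$.

Next we prove that $R\cdot T=\cY$. By (b), it suffices to show that $X\in R\cdot T$ whenever $X$ is adjacent to some $X'\in T$. After moving $X$ by an element of $R_{X'}$, we have $X\notin\Omega_{X'}$. If $X\in T$ we are done. Otherwise $X\in\Omega_Y$ for some $Y\neq X'$, and (ii) gives
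\begin{equation}\label{tie}
0<d_Y(X,X')\leq1\qquad\text{and}\qquad|X'|_Y>4.
\end{equation}
If $Y$ belonged to some $\Omega_Z$, we would get successively $Y\neq O$, $d_Y(O,Z)=0$, $d_Y(Z,X')>4$, $d_Z(Y,X')=0$ and $X'\in\Omega_Z$. Hence $Y\in T$. Choose $r\in R_Y$ with $rX\notin\Omega_Y$. By (i), $|rX|_Y\geq|rX'|_Y-1\geq|X'|_Y-1>3$. Suppose that $rX\in\Omega_Z$ for some $Z$. As $Y\notin\Omega_Z$, we have $d_Z(Y,rX)\neq0$, so $d_Z(Y,rX)>2$ by \eqref{order}. Thus $Z'=r^{-1}Z$ satisfies $d_{Z'}(Y,X)>2$, whence $d_Y(X,Z')=0$. Now $Z'\neq X'$ by \eqref{tie}, so adjacency gives $d_{Z'}(Y,X')>1$, whence $d_Y(X',Z')=0$. Therefore $d_Y(X,X')=0$, contrary to \eqref{tie}. So $rX\in T$, as required.

It follows that $R$ contains every $R_Y$ and is normal in $H$. Also $|T|\geq2$, since $\cY\neq\{O\}$.

By \eqref{order} and (ii), the sets $\Omega_Y$, $Y\in T$, are pairwise disjoint. So, for $Y\in T$, a nontrivial element of $R_Y$ maps both $T\setminus\{Y\}$ and every $\Omega_Z$ with $Z\in T\setminus\{Y\}$ into $\Omega_Y$, by (i). A nonempty reduced word in these groups therefore moves some point of $T$ out of $T$. Hence $R=*_{Y\in T}R_Y$.

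Fix distinct $Y_1,Y_2\in T$, and let $\rho:R\to R_{Y_1}*R_{Y_2}$ be the retraction killing the other free factors. If $r\in R_Y$, then $t^{-1}rt\in R_{t^{-1}Y}$ is killed by $\rho$ unless $t^{-1}Y\in RY_1\cup RY_2$. This happens for only finitely many cosets $tR$, because $R_Y$ has finite index in the stabilizer of $Y$.
\end{proof}

\subsection{Two triangles of groups}
The rest of this section proves the following result, which contains all the group theory needed for rigidity.

\begin{proposition}\label{group}
There are a perfect non-elementary hyperbolic group $G$ with property (T), a normal subgroup $R\lhd G$, and a group $\Inn(G)\subset\Sigma\subset\Aut(G)$ preserving $R$, such that:
\begin{enumerate}
\item $B=G/R$ is infinite and hyperbolic, with trivial center and no nontrivial finite normal subgroup.
\item Every surjective endomorphism of $B$ is induced by an element of $\Sigma$.
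\item There are a finitely supported homomorphism $\rho:R\to G$ and a subgroup $R_0\lhd R$ such that $\rho(R_0)=G$, and $\rho(\alpha(R_0))=\{e\}$ for every $\alpha\in\Sigma$ which acts nontrivially on $B$.
\end{enumerate}
\end{proposition}

Let $\Bbbk=\mathbb Z/13$. For $d\in\{2,3\}$, let $W_d$ be the group of permutations
\[
[a,f]:(s,t)\mapsto(s+a,\,t+f(s)),\qquad a\in\Bbbk,\ f\in\Bbbk[s],\ \deg f\leq d,
\]
of $\Bbbk^2$. It has order $13^{d+2}$, and the elements $[0,f]$ form an abelian normal subgroup. Let $X_i=\langle x_i\rangle$ have order $13$, and let $\Gamma_d$ be the group of Subsection \ref{triangles} defined by
\begin{align*}
V_{12}&=W_d,&x_1&\mapsto[1,0],&x_2&\mapsto[0,s^d],\\
V_{i3}&=\SL_2(\Bbbk),&x_i&\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right),&x_3&\mapsto\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)\qquad(i=1,2).
\end{align*}
Put $G=\Gamma_3$ and $B=\Gamma_2$. The map $[a,f]\mapsto[a,f'/3]$ is a homomorphism $W_3\to W_2$ which respects $x_1,x_2$ and has kernel $Z$ of order $13$. It induces a surjection $\varepsilon:G\to B$. Let $R=\ker\varepsilon$.

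\begin{lemma}\label{basic}
The group $G$ is perfect, has property (T), and is normally generated by each $X_i$. Both $G$ and $B$ are non-elementary hyperbolic. The center and all finite normal subgroups of $B$ are trivial.
\end{lemma}

\begin{proof}
The group $\SL_2(\Bbbk)$ is perfect and is normally generated by either of its two generators. So $G$ is perfect and is normally generated by each $X_i$.

The coset graph of $\SL_2(\Bbbk)$ consists of two copies of $\Bbbk^2\setminus\{0\}$, with $v$ joined to $w$ when $\det(v,w)=1$. Two distinct vectors have one common neighbor if they are independent, and none otherwise. So the girth is at least $6$. A cycle of length $2k\leq6$ in the coset graph of $W_d$ gives a relation $x_1^{a_1}x_2^{b_1}\cdots x_1^{a_k}x_2^{b_k}=e$ with all exponents nonzero in $\Bbbk$. With $c_j=a_1+\dots+a_j$, this says that $c_k=0$ and $\sum_jb_j(s-c_j)^d=0$. As $k\leq3$, the $c_j$ are distinct, and the Vandermonde determinant rules this out. So this graph has girth at least $8$, and $\Gamma_d$ is hyperbolic. Neither of $|W_d|$, $|\SL_2(\Bbbk)|$ divides the other, so $\Gamma_d$ fixes no vertex and is infinite.

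In a unitary representation of $G$, let $q_i$ and $q_{ij}$ be the projections onto the vectors fixed by $X_i$ and by $V_{ij}$. We claim that
\begin{equation}\label{angle}
\|q_iq_j-q_{ij}\|\leq c:=\sqrt{3/13}<1/2.
\end{equation}
For $\SL_2(\Bbbk)$, let $S$ be the incidence matrix between the two sides of the coset graph. Counting common neighbors gives $SS^*=13I+S_1-S_2$, where $S_1$ is the all-ones matrix and $S_2$ is the positive semidefinite $0$--$1$ matrix recording proportionality. So $SS^*\leq13$ on functions of mean zero. This gives the bound $\sqrt{13}/13$ in the regular representation of $\SL_2(\Bbbk)$, hence in every representation.

For $W_3$, decompose the space under the abelian group $\{[0,f]\}$, whose characters correspond to $\Bbbk$-linear functionals $\ell$. The part $\ell=0$ is $W_3$-invariant, and there $q_1q_2=q_{12}$. On a part $\ell\neq0$, the operator $y=\frac1{13}\sum_{a\in\Bbbk}x_1^aq_2x_1^{-a}$ is a scalar, namely the proportion of $a$ with $\ell((s-a)^3)=0$. This is at most $3/13$, since $\ell((s-a)^3)$ is a nonzero polynomial in $a$ of degree at most $3$. As $q_1q_2q_1=q_1yq_1$, we get \eqref{angle}.

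By \eqref{angle}, $(2-q_i-q_j)^2\geq(1-c)(2-q_i-q_j)$. Summing over the three pairs shows that $h=\sum_i(1-q_i)$ satisfies $h^2+h\geq2(1-c)h$, that is, $h^2\geq(1-2c)h$. Since $\ker h$ is the space of invariant vectors, $G$ has property (T). Thus $G$ and $B$ are non-elementary.

A nontrivial finite normal subgroup of $B$ would fix an infinite orbit of vertices, hence an edge. It would then be a conjugate of some $X_i$, whose normal closure is $B$, which is absurd. Finally, $W_2$ fixes only one vertex, so the center of $B$ fixes that vertex. It is therefore finite, and so trivial.
\end{proof}

From now on, $K$ is the complex of $B$, and $\mathcal V=B/W_2$ is the set of its vertices of type $12$.

\begin{lemma}\label{kernel}
There are $g_v\in G$ with $\varepsilon(g_v)W_2=v$ such that $R=*_{v\in\mathcal V}\,g_vZg_v^{-1}$.
\end{lemma}

\begin{proof}
List all vertices of $K$ in order of nondecreasing distance from a vertex $o$. We claim that the earlier neighbors of a vertex $v\neq o$ span a nonempty tree in the link of $v$. The geodesic $[v,o]$ leaves the open star of $v$ at a point $z$ on the side opposite to $v$ of some chamber. Let $w$ be an endpoint of that side nearest to $z$. Since $d(w,z)\leq1/2<d(v,z)$, the vertex $w$ is earlier than $v$. Moreover $\angle_v(w,o)\leq\pi/6$. Any earlier neighbor $w'$ has $\angle_v(w',o)<\pi/2$, by comparison with a Euclidean triangle. So $\angle_v(w,w')<2\pi/3$, and $w'$ is equal or adjacent to $w$ in the link. The link has no triangles, which proves the claim.

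Let $\mathcal G$ be the incidence graph between the chambers and the edges of $K$. The chambers and edges containing $v$ span a subgraph $\mathcal G_v$, which is the barycentric subdivision of the link of $v$. These subgraphs cover $\mathcal G$. The intersection of $\mathcal G_v$ with the union of the earlier $\mathcal G_w$ is the tree of the claim with some half-edges attached. By van Kampen's theorem, $\pi_1(\mathcal G)$ is the free product of the groups $\pi_1(\mathcal G_v)$, for suitable paths to the base point.

Put $\Pi=X_1*X_2*X_3$, $L=\ker(\Pi\to B)$ and $L_{ij}=L\cap(X_i*X_j)$. The group $L$ acts freely on the Bass--Serre tree with vertex set $\Pi\sqcup\bigsqcup_i\Pi/X_i$, and the quotient is $\mathcal G$. So the previous paragraph says that $L=*_v\,t_vL_{ij}t_v^{-1}$, where $ij$ is the type of $v$ and $t_v\in\Pi$ maps into the coset $v$. Let $L'_{12}=\ker(X_1*X_2\to W_3)$. Then $R$ is the quotient of $L$ by all $\Pi$-conjugates of $L'_{12}$, $L_{13}$ and $L_{23}$. Each of these is $L$-conjugate to the conjugate by some $t_v$, with $v$ of the matching type. Since $L_{12}/L'_{12}=Z$, the lemma follows.
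\end{proof}

\begin{lemma}\label{endo}
Up to an inner automorphism, every surjective endomorphism $\delta$ of $B$ is given by $x_i\mapsto x_i^{n_i}$ for some $n_1,n_2,n_3\in\Bbbk^\times$. The same formula defines an automorphism of $G$ preserving $Z$ and $R$.
\end{lemma}

\begin{proof}
Since $B$ is infinite, no two of the groups $\delta(X_i)$ generate it. So they are three distinct groups of order $13$. Let $v_{ij}$ be a vertex fixed by $\delta(V_{ij})$. These three vertices are distinct, as any two of the $V_{ij}$ generate $B$. Moreover $v_{12}\in\mathcal V$, because $\delta(W_2)$ is a $13$-group of order greater than $13$.

The sides of the geodesic triangle $v_{12}v_{13}v_{23}$ are edge paths, whose edges have stabilizers $\delta(X_1)$, $\delta(X_2)$ and $\delta(X_3)$ respectively. Hence two sides never share an edge, and all three angles are at least $\pi/3$. By the flat triangle lemma \cite[Proposition II.2.9]{BH99}, the triangle is flat and equilateral, say of side $n$.

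Suppose that $n\geq2$. Within the triangle, reflect $v_{12}$ across the opposite side of its chamber to get $v\in\mathcal V$. If $n\geq3$, then $v$ is an interior vertex and its link has a $6$-cycle, which is impossible. If $n=2$, then $v$ is the midpoint of $[v_{13},v_{23}]$, and the two halves of this side are edges of different types with the same stabilizer. Then $X_1$ and $X_2$ are conjugate in $W_2$. This is impossible too, because $X_2$ has abelian normal closure in $W_2$ and $X_1$ does not.

So the triangle is a chamber. After composing with an inner automorphism, $\delta$ preserves $X_3$ and the pair $\{X_1,X_2\}$. It restricts to an automorphism of $W_2$, which cannot exchange $X_1$ and $X_2$ for the reason just given. Thus $\delta(x_i)=x_i^{n_i}$. This substitution preserves the relations of $V_{13}$ and $V_{23}$, since these groups embed in $B$. On $W_3$ it is conjugation by $(s,t)\mapsto(n_1s,n_1^3n_2t)$, which preserves $Z$. So it defines an endomorphism of $G$, whose twelfth power is the identity.
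\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Let $\Sigma$ be generated by $\Inn(G)$ and the automorphisms in Lemma \ref{endo}. Only (3) remains to be proved.

Identify $\mathcal V$ with the set of conjugates of $W_2$. By Lemma \ref{endo}, $\Aut(B)$ acts transitively on this infinite set, with finite stabilizers. The automorphisms moving only finitely many points form a normal subgroup. It is finite, because any finitely many of its elements have a common fixed point. So it meets $\Inn(B)\cong B$ trivially, hence centralizes $\Inn(B)$, and hence is trivial.

Among the finite sets $J\subset\mathcal V$ with $|J|\geq3$, choose one whose setwise stabilizer in $\Aut(B)$ has least order. Suppose that this stabilizer contains some $\delta\neq\mathrm{id}$. The union of all translates of $J$ which meet $J$ is finite, so there is $v$ outside it with $\delta v\neq v$. An automorphism preserving $J\cup\{v\}$ must then preserve $J$ and fix $v$. This contradicts minimality, so $J$ has trivial stabilizer.

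Using Lemma \ref{kernel}, define $\rho:R\to G$ by killing the free factors indexed by $\mathcal V\setminus J$ and mapping each remaining factor onto one of $X_1,X_2,X_3$, so that all three occur. Then $\rho$ is onto. Let $N_v$ be the normal closure of $g_vZg_v^{-1}$ in $R$, which depends only on the coset $v$. Then $\rho(N_v)=G$ for $v\in J$, and $\rho(N_v)=\{e\}$ for $v\notin J$. Also $\alpha(N_v)=N_{\delta v}$ whenever $\alpha\in\Sigma$ induces $\delta\in\Aut(B)$. Since $B$ acts on $\mathcal V$ with finite stabilizers, $\rho$ is finitely supported.

Put $R_0=\bigcap_{v\in J}N_v$. It contains the iterated commutator of the groups $N_v$, $v\in J$, and $G$ is perfect, so $\rho(R_0)=G$. If $\alpha$ induces $\delta\neq\mathrm{id}$, then $\delta v\notin J$ for some $v\in J$, and so $\rho(\alpha(R_0))\subset\rho(N_{\delta v})=\{e\}$.
\end{proof}

\section{Von Neumann algebras of induced traces}

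\begin{lemma}\label{induce}
Let $R$ be a normal subgroup of a group $H$, $\rho:R\to A$ a finitely supported homomorphism and $\psi$ a trace on $A$. Then the following formula defines a trace on $H$:
\[
\psi^\rho(h)=\prod_{tR\in H/R}\psi(\rho(t^{-1}ht))\quad\text{if }h\in R,\qquad\qquad\psi^\rho(h)=0\quad\text{if }h\notin R.
\]
\end{lemma}

\begin{proof}
Positive definiteness is preserved by products, pointwise limits and extension by zero from a subgroup. Conjugating $h$ permutes the factors.
\end{proof}

\begin{proposition}\label{corner}
Let $R\lhd H$ admit a finitely supported retraction $\rho$ onto a finitely generated subgroup $A$. For every extreme trace $\psi$ on $A$, there is an extreme trace $\varphi$ on $H$ such that $M_\psi$ embeds into a corner of $M_\varphi$.
\end{proposition}

\begin{proof}
For a trace $\varphi$ on $H$, let $m(\varphi)$ be the largest $c\geq0$ such that $\varphi|_A-c\psi$ is positive definite. The function $m$ is upper semicontinuous. It is affine, by the Riesz decomposition property and the extremality of $\psi$.

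Let $\varphi_0=\big(\frac{1+\psi}2\big)^\rho$. Since $A$ is finitely generated, $\varphi_0|_A$ is a finite product $\prod_{i=1}^n\frac{1+\psi_i}2$, where the $\psi_i$ are traces on $A$ and $\psi_1=\psi$ comes from the trivial coset. Expanding the product gives $m(\varphi_0)\geq2^{-n}$. By Bauer's maximum principle, $m(\varphi)>0$ for some extreme trace $\varphi$. Then $M_\psi$ is a direct summand of $\pi_\varphi(A)''$.
\end{proof}

We next describe the factors used for Theorem \ref{A}(2).

\begin{notation}\label{not}
Let $G,R,B,\Sigma,\rho,R_0$ be as in Proposition \ref{group}, with quotient map $\varepsilon:G\to B$. Let $\psi$ be a trace on $G$ such that $D=M_\psi$ is a II$_1$ factor. Put
\[
\varphi=\psi^\rho,\qquad P=M_\varphi,\qquad\pi=\pi_\varphi,\qquad C=\pi(R)'',\qquad\beta_g=\Ad(\pi(g))|_C.
\]
Fix $t_b\in\varepsilon^{-1}(b)$ for $b\in B$, with $t_e=e$, and let $P_b=C\pi(t_b)$. Since $\varphi$ vanishes outside $R$, the spaces $P_b$ are pairwise orthogonal. Thus every $x\in P$ has a Fourier expansion $x=\sum_bx_b$, where $x_b=E_C(x\pi(t_b)^*)\pi(t_b)\in P_b$. The {\it support} of $x$ is $\{b\mid x_b\neq0\}$. Finally, put $D_b=\pi(t_bR_0t_b^{-1})''$, and let $D^F$ be the von Neumann algebra generated by the $D_b$ with $b\in F$.
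\end{notation}

\begin{lemma}\label{structure}
With this notation, the following hold.
\begin{enumerate}
\item $D_b\cong D$, $C=\overline{\bigotimes}_{b\in B}D_b$ and $\beta_g(D_b)=D_{\varepsilon(g)b}$. Consequently, the matrix coefficients of $\beta_g$ on $\rL^2(C)\ominus\mathbb C$ tend to $0$ as $\varepsilon(g)\to\infty$.
\item Let $F\subset B$ be finite, $f\in D^F$ a projection and $N\subset fD^Ff$ a diffuse unital von Neumann subalgebra. Then every element of $N'\cap fPf$ is supported in $FF^{-1}$.
\item $D_b'\cap P=D^{B\setminus\{b\}}$ and $C'\cap P=\mathbb C1$. In particular, $P$ is a II$_1$ factor with property (T).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The representation $r\mapsto\bigotimes_{b}\pi_\psi(\rho(t_b^{-1}rt_b))$ of $R$ in $\overline{\bigotimes}_BD$ has trace $\varphi|_R$, so we may identify it with $\pi|_R$. By Proposition \ref{group}(1) and (3), for $r\in R_0$ it sends $t_brt_b^{-1}$ to the element $\pi_\psi(\rho(r))$ placed at position $b$. These elements generate the $b$-th copy of $D$. The formula for $\beta_g(D_b)$ holds because $R_0\lhd R$. If $x,y\in D^F$ have trace zero, then $\tau(y^*\beta_g(x))=0$ once $\varepsilon(g)F\cap F=\emptyset$, which gives the last assertion.

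(2) Let $x\in N'\cap fPf$ and $b\notin FF^{-1}$, and write $x_b=c\pi(t_b)$. Take $u_n\in\cU(N)$ tending weakly to $0$, and put $u_n'=\beta_{t_b}(u_n^*)\in D^{B\setminus F}$. As $x_b$ commutes with $N$, we have $\|x_b\|_2^2=\tau(u_ncu_n'c^*)$. But $\tau(u_nyu'_nz)\to0$ when $y,z$ are elementary tensors in $D^F\ovt D^{B\setminus F}$, and hence for all $y,z\in C$. So $x_b=0$.

(3) By (2), $D_b'\cap P\subset C$. Now apply (1).
\end{proof}

\section{Rigidity for the factors of induced traces}\label{rigidity}

\begin{theorem}\label{out}
Let $P$ be as in Notation \ref{not}. If $p\in P$ is a projection and $\theta:P\to pPp$ is a $*$-isomorphism, then $p=1$ and $\theta$ is inner. Thus $\Out(P)=\{e\}$ and $\mathcal F(P)=\{1\}$.
\end{theorem}

Since $C$ is a II$_1$ factor, we may assume that $p\in C$. The proof is split into four claims. The first adapts Ozawa's solidity argument \cite{Oz04}, with weak amenability playing a role similar to the one it has in \cite{CS13,PV14}. The second is a mixing argument of the kind used in \cite{Po06a,Io07}. The third is a variant of \cite[Lemma 8.4]{IPP08} and of its one-sided form in \cite{Is19}. The fourth follows Popa's malleability method \cite{Po06b}, with a deformation that flips a random set of tensor positions.

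\begin{claim}\label{site}
There are $b\in B$ and a finite set $F\subset B$ with $\theta(D_b)\prec D^F$.
\end{claim}

\begin{proof}
Suppose not. Take $\zeta_b$, $f_k$ and $\Lambda$ from Theorem \ref{ozawa}. By property (T), there is a finitely supported probability measure $\mu$ on $G$ which has norm at most $1/(2\Lambda^2)$ in every unitary representation without nonzero invariant vectors.

For each $b$, the algebra $\theta(D_b)\cong M_\psi$ is generated by a representation $(v^b_g)_{g\in G}$. For $N\subset P$, let $T_{b,N}$ be the operator $\xi\mapsto\sum_g\mu(g)v^b_g\xi(v^b_g)^*$ on $\rL^2(\langle P,e_N\rangle)$. By Theorem \ref{popa}, $\|T_{b,D^F}\|\leq1/(2\Lambda^2)$ for all finite $F$. Now
\[
\Big\|\sum_ix_ie_Ny_i\Big\|_{2,\Tr}^2=\sum_{i,j}\tau\big(y_j^*E_N(x_j^*x_i)y_i\big),
\]
and $E_{D^F}\to E_C$ pointwise in $\|\cdot\|_2$ as $F$ increases to $B$. Hence $\|T_{b,C}\|\leq1/(2\Lambda^2)$ for all $b$.

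In particular $\theta(D_e)\not\prec C$. So there are $u_n\in\cU(\theta(D_e))$ each of whose Fourier coefficients tends to $0$ in $\|\cdot\|_2$. Fix $b_0\neq e$ and write $v_g=v_g^{b_0}$. Then $v_gu_nv_g^*=u_n$.

Identify $\rL^2(\langle P,e_C\rangle)$ with $\rL^2(P)\otimes\ell^2(B)$ by $xe_Cy\mapsto xy\otimes\delta_b$, for $x\in P_b$ and $y\in P$. The right action of $P$ is then on the first leg. The left action is a normal embedding $\Delta:P\to P\ovt\rL(B)$, with $\Delta(x)=x\otimes\lambda_b$ for $x\in P_b$.

Put $m_k(x)=\sum_bf_k(b)x_b$. Then $\Delta(m_k(x))$ is obtained from $\Delta(x)$ by applying the multiplier $f_k$ to the second leg. Hence $\|m_k(x)\|\leq\Lambda\|x\|$. More generally, replacing each $x_i$ by $m_k(x_i)$ in an operator $\xi\mapsto\sum_ix_i\xi y_i^*$ multiplies its norm by at most $\Lambda$. Conjugating by the involution $\xi\mapsto\xi^*$ shows that the same is true for the $y_i$. Therefore
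\begin{equation}\label{half}
\text{the operator }\ \xi\mapsto\sum_g\mu(g)\,m_k(v_g)\,\xi\,m_k(v_g)^*\ \text{ has norm at most }1/2.
\end{equation}

Define an isometry $V:\rL^2(P)\to\rL^2(P)\otimes\ell^2(B)$ by $V(x)=\sum_bx_b\otimes\zeta_b$. For $x\in P_a$ and $y\in P_c$,
\[
\|V(xu_ny)-x\cdot V(u_n)\cdot y\|^2=\sum_b\|x(u_n)_by\|_2^2\,\|\zeta_{abc}-\lambda_a\zeta_b\|^2\longrightarrow0.
\]
Since $m_k(v_g)$ has finite support, applying \eqref{half} to $\xi=V(u_n)$ gives
\[
\limsup_n\Big\|\sum_g\mu(g)\,m_k(v_g)\,u_n\,m_k(v_g)^*\Big\|_2\leq\tfrac12\|p\|_2\qquad\text{for every }k.
\]
On the other hand, $\|m_k(v_g)u_nm_k(v_g)^*-u_n\|_2\leq(1+\Lambda)\|m_k(v_g)-v_g\|_2$. The right side does not depend on $n$ and tends to $0$ as $k\to\infty$. As $\|u_n\|_2=\|p\|_2$, this is a contradiction.
\end{proof}

\begin{claim}\label{core}
$\theta(C)\prec C$.
\end{claim}

\begin{proof}
Let $Q=\theta(D_b)\prec D^F$, and take $q,f,\eta,v$ as in Theorem \ref{popa}(1). By Lemma \ref{structure}, $\theta(C)=Q\ovt Q^c$, where $Q^c=Q'\cap pPp$. The projection $q'=vv^*$ commutes with $qQq$, so it lies in $qQ^c\subset\theta(C)$. For $y\in Q^c$, the element $v^*yv$ commutes with $\eta(qQq)$, so it is supported in $FF^{-1}$ by Lemma \ref{structure}(2). The same then holds for $v^*yxv=(v^*yv)\eta(qxq)$ with $x\in Q$, and hence for all of $v^*\theta(C)v$. Thus every unitary $u$ of $q'\theta(C)q'$ satisfies
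\[
\sum_{a\in FF^{-1}}\|E_C(v^*uv\pi(t_a)^*)\|_2^2=\|v\|_2^2.
\]
By Theorem \ref{popa}, $q'\theta(C)q'\prec C$, and so $\theta(C)\prec C$.
\end{proof}

\begin{claim}\label{conjugate}
There is $u\in\cU(pPp)$ with $u^*\theta(C)u\subset pCp$.
\end{claim}

\begin{proof}
Let $\mathcal A=\theta(C)'\cap p\langle P,e_C\rangle p$. This is the algebra of operators on $p\rL^2(P)$ which commute with $\theta(C)$ on the left and with $C$ on the right. Conjugation by the right action of $\pi(G)$ defines an action $\gamma$ of $B$ on $\mathcal A$. Conjugation by the left action of $\theta(\pi(G))$ defines a second action, commuting with $\gamma$. Both are ergodic, because $\theta(C)'\cap pPp$ and $C'\cap P$ are trivial.

For a projection $q\in\mathcal A$, the sum $\sum_b\gamma_b(q)$ is a $\gamma$-invariant element of the extended positive cone of $\mathcal A$, hence a scalar $c(q)\in[0,\infty]$. Since the $\pi(t_b)$ form an orthonormal basis of $\rL^2(P)$ as a right $C$-module, evaluating at the vector $p$ gives $c(q)=\Tr(q)/\tau(p)$. Clearly $c(q)\geq1$ if $q\neq0$. By Claim \ref{core}, $\mathcal A$ has a nonzero projection of finite trace. By this lower bound, it has a minimal projection $q$ of finite trace. Let $z$ be its central support, so that $z\mathcal A\cong\mathbb B(\mathcal H)$ for some Hilbert space $\mathcal H$.

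The two actions commute, and each is transitive on the minimal central projections of $\mathcal A$. So these projections all have the same $\gamma$-stabilizer $B_0$, which is therefore normal in $B$. Moreover,
\begin{equation}\label{frame}
\sum_{b\in B_0}\gamma_b(q)=c(q)z.
\end{equation}
The action of $B_0$ on $z\mathcal A$ is ergodic, so it comes from an irreducible projective representation on $\mathcal H$. By \eqref{frame}, taking matrix coefficients against a unit vector in $q\mathcal H$ embeds this representation into a twisted regular representation on $\ell^2(B_0)$. The latter generates a finite von Neumann algebra, so $\dim\mathcal H<\infty$. Taking traces in \eqref{frame} gives $|B_0|=c(q)\dim\mathcal H<\infty$. Hence $B_0=\{e\}$, and \eqref{frame} forces $c(q)=1$.

So the range of $q$ is a right $C$-module of dimension $\tau(p)$, and is thus isomorphic to $p\rL^2(C)$. Under this isomorphism the left action becomes a $*$-homomorphism $\eta:\theta(C)\to pCp$. The vector $\xi\in p\rL^2(P)p$ corresponding to $p$ satisfies $x\xi=\xi\eta(x)$ for all $x\in\theta(C)$. Then $\xi\xi^*$ commutes with $\theta(C)$, so it is a multiple of $p$. Thus $\xi$ is a multiple of the required unitary.
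\end{proof}

Replacing $\theta$ by $\Ad(u^*)\circ\theta$, we assume from now on that $\theta(C)\subset pCp$. Let $w=\theta(\pi(g))$. For $x\in\theta(C)$ we have $wxw^*\in\theta(C)\subset C$, so each Fourier coefficient of $w$ satisfies $w_bx=(wxw^*)w_b$. Thus $w^*w_b\in\theta(C)'\cap pPp=\mathbb Cp$, and $w$ lies in a single $P_b$. We obtain an endomorphism $\delta$ of $B$ with
\[
\theta(P_b)\subset P_{\delta(b)}\qquad\text{for all }b\in B.
\]
Since $C$ is a factor, $pP_bp\neq0$ for all $b$. As $\theta$ is onto, so is $\delta$. By Proposition \ref{group}(2), $\delta$ is induced by an element of $\Sigma$. In particular $\delta$ is injective, and hence $\theta(C)=pCp$.

\begin{claim}\label{flip}
We have $p=1$. For every $\alpha\in\Sigma$ inducing $\delta$, there is $u\in\cU(C)$ such that $\theta(\pi(g))=u\pi(\alpha(g))u^*$ for all $g\in G$.
\end{claim}

\begin{proof}
Put $\sigma=\theta\circ\pi\circ\alpha^{-1}$ and $c_g=\sigma(g)\pi(g)^*\in C$. Then $c_gc_g^*=p$, $c_g^*c_g=\beta_g(p)$ and $c_{gh}=c_g\beta_g(c_h)$. We will find an invariant vector for the representation $U_g\xi=\sigma(g)\xi\pi(g)^*=c_g\beta_g(\xi)$ on $p\rL^2(C)$.

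Let $\widetilde C=\rL^\infty([0,1]^B)\ovt C\ovt C$. Let $\kappa$ be the action of $G$ on $\widetilde C$ given by the Bernoulli shift of $B$ on the first leg and by $\beta$ on the other two. For $t\in[0,1]$, define $\nu_t\in\Aut(\widetilde C)$ as follows: over the point $\omega\in[0,1]^B$, it exchanges the two copies of $D_b$ for exactly those $b$ with $\omega_b<t$. By Lemma \ref{structure}(1), $\nu_t$ commutes with $\kappa$. Also $\nu_0$ is the identity and $\nu_1$ exchanges the two copies of $C$. The path $t\mapsto\nu_t(x)$ is $\|\cdot\|_2$-continuous for $x\in\rL^\infty([0,1]^B)\ovt D^F\ovt D^F$ with $F$ finite, hence for all $x$.

Put $p_t=\nu_t(1\otimes p\otimes1)$ and $c_g^t=\nu_t(1\otimes c_g\otimes1)$. Define a unitary representation of $G$ on $p_s\rL^2(\widetilde C)p_t$ by
\[
U^{s,t}_g\xi=c_g^s\,\kappa_g(\xi)\,(c_g^t)^*.
\]
The representation $U^{0,0}$ comes from the product of three actions: the Bernoulli shift, $\Ad\sigma$ on $pCp=\theta(C)$, and $\beta$. Each is mixing as $\varepsilon(g)\to\infty$, so the only invariant vectors are the multiples of $p_0$. Applying $\nu_t$, the invariant vectors of $U^{t,t}$ are the multiples of $p_t$. Hence, if $\xi$ is invariant under $U^{s,t}$, then $\xi\xi^*\in\mathbb Cp_s$ and $\xi^*\xi\in\mathbb Cp_t$.

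We have $U_g^{s,t}(p_sp_t)=c^s_g(c^t_g)^*$. When $|s-t|$ is small, both this vector and $p_sp_t$ are close to $p_s$, uniformly in $s$ and in $g$ from a finite Kazhdan set. By property (T), for $n$ large each $U^{(i-1)/n,\,i/n}$ has a nonzero invariant vector. After scaling, it is a partial isometry from $p_{i/n}$ onto $p_{(i-1)/n}$. The product of these partial isometries is a nonzero invariant vector of $U^{0,1}$. But $U^{0,1}$ is the tensor product of $U$ with another representation. So $U$ has a nonzero finite dimensional invariant subspace, with an orthonormal basis $\xi_1,\dots,\xi_m$.

The element $\sum_i\xi_i^*\xi_i\in\rL^1(C)$ is $\beta$-invariant, hence scalar, so $\xi_i\in pC$. The elements $\xi_i^*\xi_j$ span a finite dimensional $\beta$-invariant space, so they are scalars by Lemma \ref{structure}(1). That is, $\xi_i^*\xi_j=\delta_{ij}1$. As $C$ is finite, $u=\xi_1$ is a unitary, $p=1$ and $m=1$. Since $G$ is perfect, $U$ fixes $u$, which means that $\sigma=\Ad(u)\circ\pi$.
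\end{proof}

\begin{proof}[End of the proof of Theorem \ref{out}]
Let $\alpha\in\Sigma$ induce $\delta$, and choose $r\in R_0$ with $\pi(r)\neq1$. By Claim \ref{flip}, $\pi(\alpha(r))\neq1$, so $\varphi(\alpha(r))\neq1$. By the formula in Lemma \ref{induce}, $\rho(t^{-1}\alpha(r)t)\neq e$ for some $t\in G$. Proposition \ref{group}(3) now shows that $\Ad(t^{-1})\circ\alpha$ acts trivially on $B$. So $\Ad(t)$ also induces $\delta$. Applying Claim \ref{flip} to $\Ad(t)$, we conclude that $\theta$ is inner.
\end{proof}

\section{Embeddings into II$_1$ factors with property (T)}

\subsection{Proof of Theorem \ref{A}(1)}
Let $\mathcal R$ be the hyperfinite II$_1$ factor. Embed $M$ in a separable II$_1$ factor $M_0$, such as $M*\rL(\mathbb F_2)$, and put $\widetilde M=M_0\ovt\mathcal R$. Then $\widetilde M^t\cong\widetilde M$ for all $t>0$.

The factor $\widetilde M$ is generated by two unitaries \cite{GP98}; we recall why. The factor $\mathcal R=\overline{\bigotimes}_{\mathbb N}\mathbb M_2(\mathbb C)$ is generated by two diffuse abelian subalgebras $A_1,A_2$. Take nonzero projections $p_i\in A_1$ with sum $1$ and unitaries $w_i$ generating $M_0$. Then $\sum_iw_i\otimes p_i$ commutes with $1\otimes A_1$, and together with $1\otimes\mathcal R$ it generates $\widetilde M$. So $\widetilde M$ is generated by two separable abelian subalgebras, each of which is generated by one unitary.

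Thus $\widetilde M=M_\psi$ for an extreme trace $\psi$ on $\mathbb F_2$. By Propositions \ref{pingpong} and \ref{corner}, there are a finite factor $Q$ generated by a representation of $H$, and a nonzero projection $q\in Q$, such that $\widetilde M\subset qQq$ unitally. Then $Q$ is of type II$_1$, and $M\subset\widetilde M\cong\widetilde M^{1/\tau(q)}\subset Q$. If $H$ has property (T), then so does $Q$, as recalled in Subsection \ref{traces}.
\hfill$\blacksquare$

\subsection{Proof of Theorem \ref{A}(2)}
The group $G$ of Proposition \ref{group} is non-elementary hyperbolic. By part (1), there is a trace $\psi$ on $G$ such that $D=M_\psi$ is a II$_1$ factor containing $M$. Let $P$ be as in Notation \ref{not}. By Lemma \ref{structure}, $P$ is a II$_1$ factor with property (T) which contains $D$. By Theorem \ref{out}, $\Out(P)=\{e\}$ and $\mathcal F(P)=\{1\}$. This proves (2), and with it the first assertion of Theorem \ref{A}.
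\hfill$\blacksquare$

\begin{remark}\label{independent}
The factor $D$ can also be obtained without Theorem \ref{projections}. Let $u_1,u_2$ be unitaries generating $\widetilde M$. Then $\widetilde M\cong\mathbb M_{13}(\widetilde M)$ is generated by four unitaries of order $13$: the diagonal matrix of $13$th roots of unity, the cyclic shift, and the conjugates of the shift by $\mathrm{diag}(u_i,1,\dots,1)$ for $i=1,2$. The retraction of $R$ onto four of the free factors in Lemma \ref{kernel} is finitely supported, so Proposition \ref{corner} applies to it. In particular, the first assertion of Theorem \ref{A} follows from Lemmas \ref{basic}, \ref{kernel} and \ref{induce} and Proposition \ref{corner} alone.
\end{remark}

\end{document}
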